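\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\title{A Universal Plateau for F-term Hybrid Inflation\\
in Effective Supergravity Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study hybrid inflation driven by the F-term of the inflaton itself, in
supergravity theories with a Heisenberg symmetry and an otherwise arbitrary
hidden sector. We show that whenever the hidden sector has a stable
Minkowski vacuum, its backreaction gives the tree-level inflaton potential
the asymptotic form $V=V_0(1-\Lambda^2/\varphi^2)$. The inflaton mass term
is removed by the same condition that removes the cosmological constant. The
inverse-square term cannot be removed: it obeys the optimal bound
$\Lambda^2\geq 8m_{3/2}^2/3m_\sigma^2$, where $m_\sigma$ is the mass along
the real sgoldstino direction. At leading order in the number of e-folds $N$
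this gives $n_s=1-3/(2N)\simeq0.973$ and
$r\geq(4/\sqrt3)(m_{3/2}/m_\sigma)N^{-3/2}$, whatever the mechanism of
stabilisation. We then give a model in which the modulus can be integrated
out exactly, and in which the same K\"ahler potential fixes it during
inflation and in the final supersymmetry breaking vacuum.
\end{abstract}

\section{Introduction}

The tilt of the primordial spectrum is now measured well enough to decide
between mechanisms of inflation. The combined microwave background data give
$n_s=0.9682\pm0.0032$ and $r<0.034$, and the tilt moves to
$n_s=0.9728\pm0.0029$ when DESI is included \cite{data}. Hybrid inflation
\cite{linde} is the mechanism most easily tied to particle physics. A slowly
rolling field $\phi$ holds a second field at the origin, and releases it at
a critical value. In the standard supersymmetric version \cite{copeland,dss}
the superpotential is linear in $\phi$ during inflation, so that the energy
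is the F-term of the inflaton. Loops supply the slope and give
$n_s\simeq0.98$.

A complete model must be written in supergravity (SUGRA), with a hidden
sector which breaks supersymmetry, cancels the cosmological constant and
fixes the moduli. In reduced Planck units the F-term potential is
\begin{equation}
V=e^G\left(G^{m\bar n}G_mG_{\bar n}-3\right),\qquad G=K+\ln|W|^2 ,
\label{sugra}
\end{equation}
and the gravitino mass is $m_{3/2}=e^{G/2}$. Three difficulties then appear.
A generic $K$ gives the inflaton a mass of order the Hubble rate $H$, which
is the $\eta$ problem \cite{copeland}. Supersymmetry breaking adds a tadpole
for $\phi$, whose size must be restricted or adjusted \cite{tadpole}.
Finally the moduli shift during inflation, and in the models of
Ref.~\cite{brax} this alone typically gives $\eta\simeq-6$.

Bastero-Gil and King \cite{bgk} showed that a Heisenberg symmetry
\cite{bg,gmo} can keep the inflaton massless while the dilaton and the
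overall modulus are stabilised with broken supersymmetry. They did so for
particular K\"ahler corrections, and with the F-term of the inflaton set to
zero. The energy is then a small positive cosmological constant of the
hidden sector, the tree-level potential is exactly flat, and their model
predicts $n_s=1$, which is now excluded. Later hybrid models with a symmetry
and a stabilised modulus \cite{antusch,postma} also set the inflaton F-term
to zero, and obtain the tilt from model-dependent corrections.

In this paper we allow both the superpotential and the inflaton F-term to be
non-zero, and leave the hidden sector arbitrary. The shift of the moduli
then turns out to generate the slope, and to do so in a universal way. We
find
\begin{equation}
V=V_0\left(1-\frac{\Lambda^2}{\varphi^2}+\ldots\right),\qquad
\Lambda^2\geq\frac83\,\frac{m_{3/2}^2}{m_\sigma^2},
\label{intro}
\end{equation}
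for the canonical inflaton $\varphi$. This shape is that of Stewart's
mutated hybrid inflation \cite{mutated}, and of the quadratic polynomial
attractors used to fit the recent data \cite{kl}. In those models it follows
from a chosen potential or kinetic term. Our result is that SUGRA imposes it
on the standard hybrid superpotential, for every Heisenberg invariant hidden
sector with a stable Minkowski vacuum, and ties its coefficient to the
spectrum of that vacuum.

\section{Heisenberg Invariant Supergravity Models With a General Hidden
Sector.}

The overall modulus $T$ and the untwisted matter fields $\Phi^i$ of an
orbifold have the no-scale K\"ahler potential $K=-3\ln\rho$, where
\begin{equation}
\rho=T+T^*-\sum_i|\Phi^i|^2 .
\end{equation}
This combination is invariant under the Heisenberg transformations
$\Phi^i\to\Phi^i+c^i$, $T\to T+c^{i*}\Phi^i+\frac12|c|^2+i\tau$. The
corrections which stabilise $\rho$ are not known, so we only require that
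they respect the symmetry:
\begin{equation}
K=f(\rho,z,z^*),\qquad W=w(\Phi).
\label{class}
\end{equation}
Here $z^a$ are any further gauge singlet hidden fields, such as the dilaton,
and $f$ is any smooth function which gives positive kinetic terms. A
superpotential $\hat W(z)\,w(\Phi)$ with $\hat W\neq0$ is included, since
$\ln|\hat W|^2$ can be absorbed in $f$. The product form is automatic if $T$
is the only hidden field. For a dilaton superpotential
$\hat W\propto e^{-S/b_0}$ it holds if shifts of ${\rm Im}\,S$ act as an
R-symmetry.

Let $A=(T,a)$, with $\partial_T=\partial_{\bar T}=\partial_\rho$ on
functions of $(\rho,z,z^*)$. In terms of the one-forms
$e^T=dT-\Phi^{i*}d\Phi^i$ and $e^a=dz^a$, the K\"ahler metric and the
holomorphic differential of $G$ are
\begin{equation}
ds^2=f_{A\bar B}\,e^Ae^{B*}+Z\sum_i|d\Phi^i|^2,\qquad
\partial G=f_Ae^A+\frac{w_i}{w}\,d\Phi^i ,
\end{equation}
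where $Z=-f_\rho>0$. The metric is block diagonal in this basis, so
Eq.~(\ref{sugra}) becomes
\begin{equation}
V=U\,|w|^2+h\sum_i|w_i|^2,\qquad
U=e^f\left(f^Af_A-3\right),\qquad h=\frac{e^f}{Z},
\label{exact}
\end{equation}
with $f^A=f^{A\bar B}f_{\bar B}$. The functions $U$ and $h$ depend only on
$\rho$ and the $z^a$.

These two functions are not independent. Since $\partial_AZ=-f_{A\bar T}$,
we have $f^A\partial_AZ=-f_{\bar T}=Z$, and therefore
\begin{equation}
f^A\partial_A\ln h=f^Af_A-1=2+e^{-f}U .
\label{identity}
\end{equation}
Thus $h$ can never be stationary where $U$ vanishes. This identity is the
origin of the bound in Eq.~(\ref{intro}).

The axion ${\rm Im}\,T$ does not appear in $f$, and other axions such as
${\rm Im}\,S$ may be absent too. Their conserved charge densities redshift
away, and we set them to zero. Let $\sigma^I$ be real coordinates on the
hidden field space with these axions divided out. The kinetic terms of a
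homogeneous configuration are then
$\frac12g_{IJ}\dot\sigma^I\dot\sigma^J+Z\sum_i|\dot\Phi^i|^2$.

Our one dynamical assumption is that $U$ has a non-degenerate local minimum,
which we place at $\sigma=0$. By rescaling $w$, $\Phi^i$ and $T$, and by a
linear choice of the $\sigma^I$, we arrange that $e^f=Z=h=1$ and
$g_{IJ}=\delta_{IJ}$ there. At this point we define
\begin{equation}
\epsilon=U,\qquad {\cal M}_{IJ}=\partial_I\partial_JU,\qquad
\gamma_I=\partial_Ih ,
\end{equation}
so that ${\cal M}$ is positive definite. By Eq.~(\ref{exact}), any
configuration with $\sigma=0$ and $w_i=0$ is stationary. It has
$m_{3/2}=|w|$, hidden mass matrix $m_{3/2}^2{\cal M}$, and energy
\begin{equation}
V_{\rm vac}=\epsilon\,m_{3/2}^2 .
\label{cc}
\end{equation}

Supersymmetry is broken along $f^A$, and the real sgoldstino direction is
the vector $X=f^A\partial_A+{\rm c.c.}$ It is the gradient of $f$, so it is
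orthogonal to the axion directions. At $\sigma=0$ and for $\epsilon=0$ its
squared length is $2f^Af_A=6$, while Eq.~(\ref{identity}) gives
$X(\ln h)=4$. The unit vector $u=X/\sqrt6$ therefore satisfies
\begin{equation}
u\cdot\gamma=\sqrt{8/3}
\label{ugamma}
\end{equation}
in every hidden sector. We define the sgoldstino mass by
$m_\sigma^2=m_{3/2}^2\,u\cdot{\cal M}u$. It is no larger than the mass of
the heaviest hidden scalar.

It is useful to compare this framework with earlier ones. For separable $f$,
Eq.~(\ref{exact}) is due to Gaillard, Murayama and Olive \cite{gmo}, who
used it to show that directions with $w_i=0$ stay flat. In Ref.~\cite{bgk}
the superpotential is a sum, $\hat W(S)+\tilde W(\Phi)$, with
$\tilde W=\tilde W_i=0$ during inflation. On that trajectory the sum and the
product forms agree, and their flat potential is Eq.~(\ref{cc}). Away from
it the sum produces a term proportional to $m_{3/2}\tilde W$, which would be
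a tadpole for linear $\tilde W$. This is why we take the product.
Ref.~\cite{antusch} requires $W=0$, and stabilises $\rho$ by a mechanism
which acts only during inflation. Ref.~\cite{hjt} notes that the tadpole
vanishes in the pure no-scale theory, and examines its fate when the modulus
is fixed. A heavy supersymmetric modulus is known to induce one \cite{bww}.
Flattening by heavy fields has been studied in general \cite{flat}, and a
correction of order $V^2/m_T^2$ was computed in Ref.~\cite{moursy} for a
no-scale hybrid model whose plateau has a different origin. For us this
correction is the entire slope, because the modulus mass grows with the
inflaton.

\section{The Shape of the SUGRA Inflation Potential.}

During hybrid inflation the waterfall fields vanish, and
\begin{equation}
w=w_0+\mu^2\phi\equiv\mu^2\chi,\qquad \chi=\phi+\phi_0,\qquad
\phi_0=w_0/\mu^2 .
\end{equation}
The constant $w_0$ sets the gravitino mass after inflation. With
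$x=|\chi|^2$, Eq.~(\ref{exact}) reads
\begin{equation}
V=\mu^4\left[x\,U(\sigma)+h(\sigma)\right].
\label{Vx}
\end{equation}
This is exact for all $w_0$. The potential is rotationally symmetric in the
$\chi$ plane, and $w_0$ only displaces its centre.

Let $\sigma(x)$ be a stable valley, that is, a solution of
$x\,\partial_IU+\partial_Ih=0$ on which the Hessian ${\cal H}$ of $xU+h$ is
positive definite. Write $V=\mu^4v(x)$ along it. Differentiating the valley
equation gives $d\sigma/dx=-{\cal H}^{-1}\nabla U$, and hence
\begin{equation}
v'=U,\qquad v-xv'=h>0,\qquad
v''=-\nabla U\cdot{\cal H}^{-1}\nabla U\leq0 .
\label{concave}
\end{equation}
The potential is always a concave function of $|w|^2$. We shall see at the
end of this section that little more can be said at finite $x$.

At large $x$ the situation is quite different. The valley equation can be
written as $\nabla U+x^{-1}\nabla h=0$, which at $x^{-1}=0$ has the
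non-degenerate solution $\sigma=0$. By the implicit function theorem there
is a unique solution near it for all sufficiently large $x$, smooth in
$1/x$:
\begin{equation}
\sigma=-\frac{\xi}{x}+O(x^{-2}),\qquad \xi={\cal M}^{-1}\gamma .
\end{equation}
It is stable, because ${\cal H}=x{\cal M}+O(1)$. Substituting it in
Eq.~(\ref{Vx}), the $O(x^{-2})$ part of $\sigma$ cancels to the order shown,
and we obtain
\begin{gather}
v=\epsilon x+1-\frac{\Lambda^2}{2x}+\frac{v_2}{x^2}+O(x^{-3}),
\label{vexp}\\
\Lambda^2=\gamma\cdot{\cal M}^{-1}\gamma,\qquad
v_2=\tfrac12h_{\xi\xi}-\tfrac16U_{\xi\xi\xi}.
\label{Lambda}
\end{gather}
A subscript $\xi$ denotes the derivative along $\xi$ at $\sigma=0$. The
kinetic term for radial motion in the valley is $Y(d|\chi|/dt)^2$, with
\begin{equation}
Y=Z+\frac12g_{IJ}\frac{d\sigma^I}{d|\chi|}\frac{d\sigma^J}{d|\chi|}
=1-\frac{Z_\xi}{x}+O(x^{-2}).
\label{Y}
\end{equation}
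With a suitable origin, the canonical field therefore satisfies
$\varphi^2=2x+O(1)$.

The first term of Eq.~(\ref{vexp}) is the SUGRA mass of the inflaton, and it
contributes $\epsilon$ to $\eta$. But $\epsilon$ is also the coefficient of
the vacuum energy in Eq.~(\ref{cc}). Once the cosmological constant has been
cancelled, there is no $\eta$ problem left to solve. Slow roll needs only
$|\epsilon|\ll10^{-2}$, and from now on we set $\epsilon=0$.

The third term cannot be removed in a similar way. The Cauchy--Schwarz
inequality gives
$(u\cdot\gamma)^2\leq(u\cdot{\cal M}u)(\gamma\cdot{\cal M}^{-1}\gamma)$,
and the left hand side equals $8/3$ by Eq.~(\ref{ugamma}). We have thus
established our main result.

\medskip\noindent
{\it Let $f$ be any function for which $U$ has a non-degenerate minimum at
zero energy, and let $w_0$ be arbitrary. For all sufficiently large
$\varphi$ the hidden fields have a stable valley, along which}
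\begin{equation}
V=\mu^4\left[1-\frac{\Lambda^2}{\varphi^2}+O(\varphi^{-4})\right],\qquad
\Lambda^2\geq\frac83\,\frac{m_{3/2}^2}{m_\sigma^2}>0 .
\label{main}
\end{equation}
{\it Equality holds if and only if $\gamma$ is parallel to ${\cal M}u$, and
in particular whenever $T$ is the only hidden field.}
\medskip

We now derive the spectrum in the slow roll approximation, as an expansion
at large $N$ for a fixed hidden sector. The inflaton rolls towards smaller
$x$ until the waterfall occurs at $x=x_e$. The slow roll parameter, the
number of e-folds and the power spectrum obey
\begin{equation}
\epsilon_V=\frac{xv'^2}{Yv^2},\qquad
\frac{dN}{dx}=\frac{Yv}{2xv'},\qquad
{\cal P}=\frac{\mu^4v}{24\pi^2\epsilon_V}.
\end{equation}
Using Eqs.~(\ref{vexp}) and (\ref{Y}),
\begin{align}
\frac{dN}{dx}&=\frac{x}{\Lambda^2}\left[1+\frac{a_1}{x}+O(x^{-2})\right],
& a_1&=\frac{4v_2}{\Lambda^2}-\frac{\Lambda^2}{2}-Z_\xi ,\\
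{\cal P}&\propto x^3\left[1+\frac{a_2}{x}+O(x^{-2})\right],
& a_2&=\frac{8v_2}{\Lambda^2}-\frac{3\Lambda^2}{2}-Z_\xi .
\end{align}
Hence $N=x^2/2\Lambda^2+a_1x/\Lambda^2+O(\ln x)$. Here $N=N_*+N_e$, where
$N_*$ counts the e-folds from horizon exit to the waterfall and
$N_e\simeq x_e^2/2\Lambda^2$ is a constant of integration. The tilt is
\[
1-n_s=\frac{d\ln{\cal P}}{dN}
=\frac{3\Lambda^2}{x^2}\left[1-\frac{a_1+a_2/3}{x}+O(x^{-2})\right].
\]
Eliminating $x\simeq\Lambda\sqrt{2N}$ we find
\begin{align}
1-n_s&=\frac{3}{2N}\left[1+\frac{\nu}{\sqrt{2N}}
+O\!\left(\frac{\ln N}{N}\right)\right],\qquad
\nu=\frac{4v_2}{3\Lambda^3}-\frac{2Z_\xi}{3\Lambda},
\label{ns}\\
r&=16\epsilon_V=\frac{\sqrt2\,\Lambda}{N^{3/2}}
\left[1+O(N^{-1/2})\right].
\label{r}
\end{align}
The hidden sector has dropped out of the leading tilt, which is
$n_s=0.970$ for $N=50$ and $0.973$ for $N=55$. A value $|\nu|\sim1$ would
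shift it by about $0.003$. The running is $-3/(2N^2)$, and the measured
amplitude $A_s$ fixes $\mu^4=\frac32\pi^2A_sr$. Combining
Eqs.~(\ref{main})--(\ref{r}) at leading order gives
\begin{equation}
r\geq\frac{4}{\sqrt3}\,\frac{m_{3/2}}{m_\sigma}\,N^{-3/2}
=\frac{8\sqrt2}{9}\,\frac{m_{3/2}}{m_\sigma}\,(1-n_s)^{3/2}.
\label{rbound}
\end{equation}
For $N=55$ this is $r\geq5.7\times10^{-3}\,m_{3/2}/m_\sigma$.

The other fields do not affect these orders. The $\sigma^I$ have
$m^2/H^2\simeq3x{\cal M}$, which grows like $\sqrt N$. The
velocity-dependent force on them is of order $\dot\varphi^2$, smaller than
the force $\mu^4\gamma$ by $\epsilon_V=O(N^{-3/2})$. The axions do not enter
the potential. The phase $\theta$ of $\chi$ is light and frozen, but it
affects $N_e$, because the waterfall is centred on $\phi=0$ rather than on
$\chi=0$. The $\delta N$ formula \cite{ss} gives
\begin{equation}
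{\cal P}\simeq\left(\frac{H}{2\pi}\right)^2\frac{1}{\varphi^2}
\left[16N^2+\left(\frac{dN_e}{d\theta}\right)^2\right],
\end{equation}
so this is a relative correction of order $N^{-2}$, unless the trajectory
only grazes the waterfall region.

The gravitino mass enters the leading tilt only through $N_e$. If the
waterfall region is small compared with $|\phi_0|$, then
$x_e\simeq m_{3/2}^2/3H^2$. As $m_{3/2}/H\to\infty$ we have $N_e\to\infty$,
and we recover the flat tree-level potential of Ref.~\cite{bgk}. The
observed tilt is obtained when $N_e\ll N_*$, that is, when
$x_e^2\ll2N_*\Lambda^2$.

As an illustration, take the hidden sector of Ref.~\cite{bgk}, which is
$f=-3\ln\rho+\beta/\rho^3+k(S+S^*)$ once its superpotential is absorbed in
$k$. With $y=\beta/\rho^3$,
\begin{equation}
e^{-f}U=\frac{3(1+y)^2}{1+4y}+\frac{k'^2}{k''}-3 .
\end{equation}
The first term has its minimum $9/4$ at $y=1/2$, with second derivative $2$.
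At that point $d\sigma=\sqrt2\,dy$ and $d\ln h/dy=5/3$. Zero vacuum energy
requires $k'^2/k''=3/4$, so the dilaton component of $\gamma$ has square
$2k'^2/k''=3/2$. Hence
\begin{equation}
\Lambda^2=\frac{25}{18}+\frac32\,\frac{m_{3/2}^2}{m_S^2},
\end{equation}
where $m_S$ is the dilaton mass. Such a large $\Lambda$ puts inflation at
field values above the Planck scale. Small field inflation needs
$m_\sigma\gg m_{3/2}$.

Finally we determine which potentials can occur at finite $x$. It is enough
to take $f=f(\rho)$ and to use $Z$ as the coordinate, as one does in passing
to a linear multiplet \cite{bgg}. Then $f'^2/f''=Z\,df/dZ$ and $e^f=Zh$, so
that $U=Z^2\,dh/dZ-2Zh$, or
\begin{equation}
\frac{d\ln Z}{dh}=\frac{1}{2h+U/Z}.
\label{ode}
\end{equation}
Conversely, choose any smooth $U(h)\geq0$ on an interval of positive $h$.
The right hand side of Eq.~(\ref{ode}) lies in $(0,1/2h]$, so an increasing
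solution $Z(h)>0$ exists on the whole interval. Define $f(\rho)$
parametrically by
\begin{equation}
f=\ln(Zh),\qquad d\rho=-df/Z .
\label{recon}
\end{equation}
Then $-f'=Z>0$ and $f''=Z\,dZ/df>0$. This is a theory with positive kinetic
terms and the chosen $U(h)$. Its modulus kinetic term $\frac14f''\dot\rho^2$
equals $\frac12g_{hh}\dot h^2$, where
\begin{equation}
g_{hh}=\frac12\,\frac{d\ln Z}{dh}\left(\frac{d\ln Z}{dh}+\frac1h\right)
\leq\frac{3}{8h^2},
\label{ghh}
\end{equation}
with equality where $U=0$.

Now let $v$ be any smooth function with $v''<0$, $v'\geq0$ and $v-xv'>0$.
Define $U(h)$ by $U=v'(s)$ and $h=v(s)-sv'(s)$, which is possible because
$h$ increases with $s$. Then $xU+h=v(s)+(x-s)v'(s)$ has a non-degenerate
minimum at $s=x$, with value $v(x)$. So every strictly concave,
non-decreasing $v$ allowed by Eq.~(\ref{concave}) is realised. The class of
theories is therefore very wide, and the universality of Eq.~(\ref{main})
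comes from the Minkowski vacuum alone.

\section{An Exactly Soluble Supergravity Model of Hybrid Inflation.}

We now include the end of inflation. Take the standard superpotential
\cite{copeland,dss} with a constant added,
\begin{equation}
w=w_0+\kappa\phi\,(M^2-\psi_+\psi_-),\qquad \mu^2=\kappa M^2 .
\end{equation}
This is the general renormalisable form if $\phi$ carries the R-charge of
$w$ and $w_0$ is the only source of R-breaking. The fields $\psi_\pm$ are a
doublet and an antidoublet of a weakly gauged $SU(2)$, so that no strings or
monopoles form. All three fields enter $\rho$.

For the hidden sector we use Eqs.~(\ref{ode}) and (\ref{recon}), with
\begin{equation}
U=\frac{(1-h)^2}{2\Lambda^2},\qquad Z=1\ \ \mbox{at}\ \ h=1 .
\end{equation}
Placing the vacuum at $\rho=3$ and writing $t=\rho/3$, this K\"ahler
potential is
\begin{equation}
K=-3\ln\left[t+\frac{(t-1)^4}{18\Lambda^2}+O\big((t-1)^5\big)\right].
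\end{equation}
It is a completion of the quartic stabilisation of Ellis, Kounnas and
Nanopoulos \cite{ekn}. Eq.~(\ref{ghh}) gives $g_{hh}=3/8$ in the vacuum, so
that $m_\sigma^2=8m_{3/2}^2/3\Lambda^2$. The bound in Eq.~(\ref{main}) is
thus attained for every $\Lambda>0$.

With $\Sigma=\sum_i|w_i|^2$, the full F-term potential is
\begin{equation}
V=\frac{(1-h)^2}{2\Lambda^2}|w|^2+h\,\Sigma
\;\geq\;\Sigma-\frac{\Lambda^2\Sigma^2}{2|w|^2},
\label{model}
\end{equation}
with equality at $h=1-\Lambda^2\Sigma/|w|^2$. The D-term is non-negative and
quartic in $\psi_\pm$. The total potential is therefore non-negative, and it
vanishes at
\begin{equation}
h=1,\qquad \phi=0,\qquad \psi_+\psi_-=M^2
\label{vac}
\end{equation}
along the D-flat direction. This is a global minimum, with supersymmetry
broken by $T$ and $m_{3/2}=|w_0|$. No cancellation between the waterfall
energy and the hidden sector has to be arranged.

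During inflation $\psi_\pm=0$ and $\Sigma=\mu^4$. For all $x>\Lambda^2$ we
have exactly
\begin{equation}
h=1-\frac{\Lambda^2}{x},\qquad
V=\mu^4\left(1-\frac{\Lambda^2}{2x}\right).
\end{equation}
Eq.~(\ref{ode}) implies $\sqrt h\leq Z\leq1$, and Eq.~(\ref{ghh}) then gives
\begin{equation}
\sqrt h\leq Y\leq1+\frac{3\Lambda^4}{4h^2x^3},\qquad
\frac{m_h^2}{H^2}\geq\frac{8h^2x}{\Lambda^2},
\end{equation}
where $m_h$ is the mass of the modulus. For $\Lambda\ll1$, throughout the
slow roll region $x\geq\Lambda$, the modulus is heavy and
$\varphi=\sqrt{2x}$ is canonical up to relative corrections of order
$\Lambda$. Since $v_2=0$ and $Z_\xi=\Lambda^2/2$, the coefficient in
Eq.~(\ref{ns}) is only $\nu=-\Lambda/3$.

Expanding Eq.~(\ref{model}) to second order in $\psi_\pm$, the waterfall
masses are
\begin{equation}
m_\pm^2=\frac{h\kappa^2}{Z}\left(|\phi|^2\pm
M^2\left|1+\frac{U}{h}\,\chi^*\phi\right|\right).
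\end{equation}
On the valley $U=\Lambda^2/2x^2$, which gives a correction of order
$\Lambda$ when $M^2\sim|\phi_0|^2\sim\Lambda$. The waterfall therefore
begins on the circle $|\phi|\simeq M$. The trajectories are rays directed
towards $\phi=-\phi_0$. All of them meet the circle if $M>|\phi_0|$, and a
fraction $\pi^{-1}\arcsin(M/|\phi_0|)$ do so otherwise. The others run
towards $w=0$, $h=0$, where the energy also vanishes.

For $|\phi_0|>M$ we can show that this second zero is separated from
Eq.~(\ref{vac}) by a barrier almost as high as the plateau. Put
$p=|1-\psi_+\psi_-/M^2|$. Since
$|\psi_+|^2+|\psi_-|^2\geq2|\psi_+\psi_-|\geq2M^2(1-p)$,
\begin{equation}
\Sigma\geq\mu^4\left[p^2+2(1-p)\,|\phi|^2/M^2\right].
\end{equation}
The waterfall enters the region $\Sigma<\mu^4$. There the last inequality
forces $p<1$ and $|\phi|<M$, so that $|w-w_0|=\mu^2p|\phi|<\mu^2M$. On the
boundary of this region Eq.~(\ref{model}) then gives
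\begin{equation}
V\geq E_b\equiv\mu^4\left[1-\frac{\Lambda^2}{2(|\phi_0|-M)^2}\right].
\end{equation}
The energy density of a homogeneous solution cannot increase in an expanding
universe. Once it has fallen below $E_b$ inside the region, the fields can
never leave, and the first term of Eq.~(\ref{model}) keeps
$|1-h|<\sqrt2\Lambda/(|\phi_0|-M)$. When this bound is below one the modulus
cannot run away, and the only zero of the potential within reach is
Eq.~(\ref{vac}).

As an example take $\Lambda=10^{-2}$, $M=0.05$ and $|\phi_0|=2M$. One sixth
of all rays meet the waterfall, and $E_b=0.98\,\mu^4$. The central ray has
$x_e\simeq9M^2$ and $N_e\simeq2.5$. For $N=55$ and $A_s=2.1\times10^{-9}$
the formulae above give
\begin{gather}
n_s\simeq0.973,\qquad r\simeq3.5\times10^{-5},\qquad
\varphi_*\simeq0.46,\qquad \kappa\simeq4\times10^{-4},\nonumber\\
H\simeq1.5\times10^{12}\ {\rm GeV},\qquad
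m_{3/2}\simeq2.5\times10^{11}\ {\rm GeV},\qquad
m_\sigma\simeq4\times10^{13}\ {\rm GeV}.
\end{gather}

We end this section with an estimate of the radiative corrections. Those
which renormalise $f$ while respecting the symmetry are harmless, since $f$
is arbitrary and $\epsilon$ is fixed by the physical cosmological constant.
The waterfall fields add
$\Delta V\simeq(\kappa^2\mu^4/8\pi^2)\ln|\phi|^2$ \cite{dss}. The modulus
adds a term of order $m_h^4/64\pi^2$, where
$m_h^2\simeq8\mu^4x/3\Lambda^2$. We compare their logarithmic slopes with
the tree-level value $\mu^4\Lambda^2/2x$, using $x=\Lambda\sqrt{2N}$ and
$\mu^4=6\pi^2A_s\Lambda(2N)^{-3/2}$. Up to logarithms and factors of order
one, the ratios are
\begin{equation}
\frac{3A_s}{4NM^4}\qquad\mbox{and}\qquad\frac{8A_s}{3\Lambda^2}.
\end{equation}
In the example they are $5\times10^{-6}$ and $6\times10^{-5}$. For
$M^2\sim\Lambda$ the tree-level plateau dominates as long as
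$\Lambda\gg10^{-4}$.

\section{Final Comments}

Ref.~\cite{bgk} raises the concern that in heterotic M-theory the dilaton
superpotential also depends on $T$, which might invalidate the mechanism.
The hidden gauge kinetic function is indeed $z=S-\alpha T$. However, the
matter metric is corrected as well, to
$3/(T+T^*)+\alpha/(S+S^*)$ \cite{mtheory}. To this order in the matter
fields the K\"ahler potential is
\begin{equation}
K=-\ln\left(S+S^*-\alpha|\Phi|^2\right)-3\ln\rho
=-\ln\left(z+z^*+\alpha\rho\right)-3\ln\rho ,
\end{equation}
which is of the form (\ref{class}) with a non-separable $f$. A hidden
gaugino condensate depends only on the invariant $z$, and so does not by
itself break the Heisenberg symmetry.

The results of this paper rest on three conditions:

(a) The K\"ahler potential depends on $T$ and the inflaton only through
$\rho$, and the hidden fields enter the superpotential at most through an
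overall factor $\hat W(z)$.

(b) The hidden sector has a Minkowski vacuum in which every scalar is
massive, apart from exact axions.

(c) The superpotential is linear in the inflaton during inflation.

Given these, the form of the corrections which stabilise the moduli does not
matter. The same corrections hold the moduli during and after inflation, the
$\eta$ problem is solved together with the cancellation of the cosmological
constant, and the potential has the universal form (\ref{main}).

Several questions lie outside these results. We have assumed the Heisenberg
symmetry and have not derived $f$ from a compactification. The vanishing of
the cosmological constant remains a tuning. The loop corrections have only
been estimated. In the explicit model the initial phase must lie in a finite
range, and we have given a sufficient condition for trapping rather than
following the waterfall and reheating. The axion ${\rm Im}\,T$ stays
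massless, as it does in Ref.~\cite{bgk}. Our example also has a high scale
of supersymmetry breaking, and does not address the $\mu$ and strong CP
problems treated there.

When the tree-level slope dominates and the waterfall occurs late, the
predictions are $n_s\simeq1-3/(2N)$, a running of about $-5\times10^{-4}$,
and the bound (\ref{rbound}). The first agrees with present data. The last
turns a limit on tensor modes into a statement about the hidden sector: at
leading order, a bound $r<10^{-3}$ would require a hidden scalar more than
five times heavier than the gravitino.

\end{document}
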